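\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sg}{\mathfrak S}
\newcommand{\GG}{\mathcal G}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Existence of punctual Hilbert schemes]{The existence problem for punctual Hilbert schemes of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

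\begin{document}

\begin{abstract}
We determine the closed smooth four-manifolds $X$ whose symmetric products have a resolution locally homeomorphic to the Hilbert--Chow morphism. They are exactly those carrying an almost-complex structure defined up to sign, and the answer does not depend on the number $n\ge2$ of points. For topological four-manifolds, we show that the Kirby--Siebenmann invariant is a further obstruction. We also compute the Betti numbers of the resolutions that we construct.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Fogarty \cite{Fo}, the Hilbert scheme of $n$ points on a smooth algebraic surface $X$ is a resolution of the symmetric product $S^nX$. Much of its topology depends very little on the complex structure. Its Betti numbers are determined by those of $X$ \cite{Go}, \cite{GS}, and its complex cobordism class by that of $X$ \cite{EGL}. Voisin \cite{Vo} showed that integrability can be dispensed with altogether: she constructed a Hilbert scheme for every closed almost-complex four-manifold. Grivaux \cite{Gr1}, \cite{Gr2} proved that its map to $S^nX$ is locally homeomorphic to the Hilbert--Chow morphism
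\[
\rho:(\C^2)^{[n]}\longrightarrow S^n\C^2,
\]
and extended the two results above to this setting.

For an arbitrary four-manifold $X$, the space $S^nX$ is still locally homeomorphic to $S^n\C^2$, and G\"ottsche's formula still makes sense. One may therefore ask which four-manifolds have Hilbert schemes. We take the least demanding form of the question, and call \emph{Hilbert resolution} any map $Y\to S^nX$ which is locally homeomorphic to $\rho$. The charts are not required to be differentiable, nor to come from charts of $X$. The works just quoted give a sufficient condition for existence. We know of no necessary condition in the literature, even for the sphere $S^4$, and of no conjectural answer. Our main result settles the question for smooth manifolds. We write $\chi$ and $\sigma$ for the Euler characteristic and the signature, and $\Z_w$, $\Q_w$ for the local systems defined by a class $w$ in $H^1(X,\Z/2)$.

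\begin{theorem}\label{main}
For a closed connected smooth four-manifold $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S^nX$ has a Hilbert resolution for some $n\ge2$.
\item[(ii)] $S^nX$ has a Hilbert resolution for every $n$.
\item[(iii)] $X$ has an almost-complex structure defined up to sign.
\item[(iv)] There exist an orientation of $X$ and classes $w\in H^1(X,\Z/2)$, $c\in H^2(X,\Z_w)$ such that
\[
c\equiv w_2(X)+w^2\pmod 2,\qquad \int_Xc^2=2\chi(X)+3\sigma(X).
\]
\end{enumerate}
\end{theorem}

Thus Voisin's hypothesis is necessary when $H^1(X,\Z/2)=0$. A simply connected $X$ has Hilbert resolutions if and only if one of $b^+(X)$, $b^-(X)$ is odd, so that $S^4$, $\CP^2\#\CP^2$ and $K3\#K3$ have none. In general her hypothesis is not necessary: we obtain infinitely many four-manifolds which have Hilbert resolutions and are not almost-complex for either orientation.

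The implication (iii)$\Rightarrow$(ii) rests on Voisin's idea, developed in \cite{Gr1} and \cite[\S2.1]{Gr2}, of letting an integrable structure near a configuration of points depend on the configuration. We use a variant in which these structures are affine. It gives a short construction which is insensitive to the sign of the almost-complex structure.

For the converse, we have to recover linear data from a map about which only topological information is given. The smooth structure plays no part in this, and we prove the following.

\begin{theorem}\label{top}
Let $X$ be a closed connected topological four-manifold. If $S^nX$ has a Hilbert resolution for some $n\ge2$, then $X$ satisfies condition \emph{(iv)} of Theorem \ref{main}, and its Kirby--Siebenmann invariant $\ks(X)$ vanishes.
\end{theorem}

In particular, the existence of Hilbert schemes is not a homotopy invariant. We do not prove the converse of Theorem \ref{top} for non-smoothable manifolds.

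In differential geometry it is well known that a family of singularities $\C^2/\pm1$ can be resolved by choosing a direction among the self-dual forms of the normal bundle (see e.g.\ \cite{JK}). Using the normal bundle theorem of Kirby and Siebenmann \cite{KS}, we show that a topological resolution produces such a direction. For $n\ge3$ this takes place over a configuration space of $X$, and we descend to $X$ by means of a chart at the most singular point of $S^nX$.

Finally, G\"ottsche's formula holds in a twisted form. The case $w=0$ is that of \cite{Gr1}.

\begin{theorem}\label{betti}
Let $X$ be a closed smooth four-manifold with an almost-complex structure $\pm J$ defined up to sign, and let $w$ be the class of the double cover $\{J,-J\}\to X$. The Hilbert resolutions $X^{[n]}$ constructed in Section \ref{constr} satisfy
\[
\sum_{n,i}b_i\bigl(X^{[n]}\bigr)\,t^is^n=\prod_{k\ge1}\ \prod_{j=0}^4\bigl(1-(-1)^jt^{2k-2+j}s^k\bigr)^{(-1)^{j+1}b_{j,k}},
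\]
where $b_{j,k}=\dim H^j\bigl(X,\Q_w^{\otimes(k-1)}\bigr)$.
\end{theorem}

\section{Hilbert resolutions and twisted structures}

This section fixes the notation and compares conditions (iii) and (iv) of Theorem \ref{main}.

\subsection{Definitions and first properties}

Let $X$ be a topological four-manifold and $q:X^n\to S^nX$ the quotient by the symmetric group $\sg_n$.

\begin{definition}
A \emph{Hilbert resolution} is a continuous map $\pi:Y\to S^nX$ with the following property. Every point of $S^nX$ has an open neighbourhood $U$, with a homeomorphism $h$ from $U$ to an open subset of $S^n\C^2$, such that $h$ is covered by a homeomorphism $\pi^{-1}(U)\to\rho^{-1}(h(U))$. We call $h$ a \emph{model chart}.
\end{definition}

Then $Y$ is a topological manifold of dimension $4n$ and $\pi$ is proper.

Let $R\subset S^nX$ be the set of configurations of distinct points, and $\Sigma$ the set of configurations with one double point and $n-2$ simple points. They are the images of the points of $X^n$ whose stabilizer has order $1$ and $2$ respectively. The set $R\cup\Sigma$ is open.

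\begin{lemma}\label{strata}
The set $R$ is the set of manifold points of $S^nX$. For $x\in X^n$, the monodromy of $q$ identifies the local fundamental group of $R$ at $q(x)$ with $\Stab(x)$. In particular, model charts preserve $R$ and $\Sigma$.
\end{lemma}

\begin{proof}
Near a point of $\Sigma$, the space $S^nX$ is the product of $\R^{4n-4}$ with the cone over $\mathbb{RP}^3$. Its local homology has $2$-torsion, so the point is not a manifold point. Since $\Sigma$ is dense in the complement of $R$, the first assertion follows.

In linear coordinates at $x$, the non-trivial elements of $\Stab(x)$ fix subspaces of codimension at least $4$. The complement of these subspaces in a ball centred at $x$ is simply connected, which gives the second assertion.
\end{proof}

Let $W$ be the total space of $\mathcal O_{\CP^1}(-2)$, and $\beta:W\to\C^2/\pm1$ the contraction of the zero section. On $(\C^2)^n$ we use the coordinates
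\begin{equation}\label{uv}
u=\bigl(\tfrac12(z_1+z_2),z_3,\dots,z_n\bigr),\qquad v=z_1-z_2.
\end{equation}
Near a point of $\Sigma$, the pair $(u,\pm v)$ identifies $S^n\C^2$ with an open subset of $\C^{2n-2}\times(\C^2/\pm1)$, and $\rho$ with $\mathrm{id}\times\beta$. Lemma \ref{strata} then yields:

\begin{corollary}\label{exc}
A Hilbert resolution is a homeomorphism over $R$. The set $E=\pi^{-1}(\Sigma)$ is a closed, locally flat submanifold of codimension $2$ in $\pi^{-1}(R\cup\Sigma)$, and $E\to\Sigma$ is a locally trivial bundle with fibre $S^2$.
\end{corollary}

\subsection{Almost-complex structures up to sign}

Let $G\subset SO(4)$ be the group generated by $U(2)$ and the complex conjugation of $\C^2$. It is the stabilizer in $SO(4)$ of the line spanned by the K\"ahler form in the space $\Lambda^+$ of self-dual forms.

\begin{definition}
A \emph{twisted complex structure} on a real vector bundle $V$ of rank $4$ is a reduction of its structure group to $G$.
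\end{definition}

This is the same as a metric together with a continuous field of pairs $\pm J$ of orthogonal complex structures. It is also the same as a metric, an orientation and a line subbundle of $\Lambda^+V$. Condition (iii) of Theorem \ref{main} means that $TX$ has such a structure, which can then be chosen smooth. These structures occur in Nakamura's work on $\mathrm{Pin}^-(2)$-monopoles \cite{Na}. The next statement is the twisted form of the classical criterion of Wu (see \cite{HH}).

\begin{proposition}\label{wu}
Let $V$ be an oriented vector bundle of rank $4$ on a closed connected oriented four-manifold $X$. It has a twisted complex structure inducing its orientation if and only if there exist $w\in H^1(X,\Z/2)$ and $c\in H^2(X,\Z_w)$ with
\[
c\equiv w_2(V)+w^2\pmod 2,\qquad c^2=p_1(V)+2e(V).
\]
\end{proposition}

\begin{proof}
Recall that $w_2(\Lambda^+V)=w_2(V)$ and $p_1(\Lambda^+V)=p_1(V)+2e(V)$. A plane bundle $K$ has a class $w=w_1(K)$ and an Euler class $c\in H^2(X,\Z_w)$, and every pair $(w,c)$ arises in this way. The bundle $\det K\oplus K$ is orientable. Its class $w_2$ is $w^2+c$ modulo $2$. Its class $p_1$ is $c^2$, as one sees on the double cover defined by $w$, since $H^4(X,\Z)$ has no torsion.

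The bundle $\Lambda^+V$ has a line subbundle if and only if it is isomorphic to some $\det K\oplus K$. By \cite{DW}, oriented bundles of rank $3$ on $X$ are determined by $w_2$ and $p_1$. The result follows.
\end{proof}

\section{Construction of the resolutions}\label{constr}

In this section, $X$ is a closed smooth four-manifold with a smooth twisted complex structure $\pm J$ on $TX$. Distances and exponential maps refer to the associated metric. We construct a Hilbert resolution of $S^nX$ and compute its cohomology.

\subsection{Centres of clusters}

We first attach a centre to each point of a configuration, in such a way that nearby points share their centre. Fix a smooth embedding of $X$ in a Euclidean space, with norm $|\cdot|$.

\begin{lemma}\label{centres}
There is a constant $C$ such that, for every small $\delta>0$, there exists a smooth $\sg_n$-equivariant map $(\gamma_1,\dots,\gamma_n):X^n\to X^n$ satisfying
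\begin{enumerate}
\item[(i)] $\gamma_i(x)=\gamma_j(x)$ if $|x_i-x_j|\le\delta$;
\item[(ii)] $\dist(\gamma_i(x),x_i)\le C\delta$;
\item[(iii)] $\|d\gamma_i\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. Put $a_{ij}=\theta(|x_i-x_j|^2/\delta^2)$. For a graph $\Gamma$ with vertex set $\{1,\dots,n\}$, let
\[
P_\Gamma(x)=\prod_{\{i,j\}\in\Gamma}a_{ij}\prod_{\{i,j\}\notin\Gamma}(1-a_{ij}).
\]
These functions form a partition of unity on $X^n$, and $dP_\Gamma=O(1/\delta)$. Let $m_{\Gamma,i}(x)$ be the barycentre of the points $x_j$, where $j$ runs through the component of $i$ in $\Gamma$, and put
\[
m_i=\sum_\Gamma P_\Gamma\,m_{\Gamma,i}=x_i+\sum_\Gamma P_\Gamma\,(m_{\Gamma,i}-x_i).
\]
On the support of $P_\Gamma$, every edge of $\Gamma$ has length at most $2\delta$, so that $|m_{\Gamma,i}-x_i|\le2n\delta$. Hence $|m_i-x_i|\le2n\delta$, and the second expression shows that $dm_i$ is bounded independently of $\delta$. If $|x_i-x_j|\le\delta$, every graph with $P_\Gamma(x)\ne0$ contains the edge $\{i,j\}$, so $m_i=m_j$. We take $\gamma_i=r\circ m_i$, where $r$ is a fixed smooth retraction of a tubular neighbourhood onto $X$.
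\end{proof}

For small $\delta$, we can define
\[
v_i(x)=\exp_{\gamma_i(x)}^{-1}(x_i)\in T_{\gamma_i(x)}X.
\]

\subsection{The space $X^{[n]}$}

The affine maps of $\C^2$ with linear part in $G$ act continuously on $(\C^2)^{[m]}$, compatibly with $\rho$. We can therefore speak of finite subschemes of a tangent space $T_pX$, without choosing between $J_p$ and $-J_p$. Those of length $m$ form a bundle over $X$ with fibre $(\C^2)^{[m]}$.

\begin{definition}
A point of $X^{[n]}$ consists of a configuration $q(x)\in S^nX$ and, for each point $x_i$ of its support, a subscheme of $T_{\gamma_i(x)}X$ which is supported at $v_i(x)$ and whose length is the multiplicity of $x_i$. We denote by $\pi:X^{[n]}\to S^nX$ the projection.
\end{definition}

To define the topology, fix $x^0\in X^n$. Let $I_1,\dots,I_\ell$ be the blocks of equal coordinates of $x^0$, and $H=\Stab(x^0)$. Choose an $H$-invariant open neighbourhood $O$ of $x^0$ so small that
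\begin{enumerate}
\item[--] $U=O/H$ is an open subset of $S^nX$;
\item[--] on $O$, coordinates in the same block are at Euclidean distance less than $\delta$, and coordinates in different blocks are distinct.
\end{enumerate}
By Lemma \ref{centres} (i), the maps $\gamma_i$, $i\in I_a$, coincide on $O$ and define a map $\gamma_a:U\to X$. Decomposing subschemes into connected components, we identify $\pi^{-1}(U)$ with
\begin{equation}\label{local}
\Bigl\{(q(x),\xi_1,\dots,\xi_\ell)\ :\ x\in O,\ \ \xi_a\in(T_{\gamma_a(x)}X)^{[|I_a|]},\ \ \rho(\xi_a)=\sum_{i\in I_a}[v_i(x)]\Bigr\},
\end{equation}
which carries the topology of a fibre product. When $U$ is replaced by a smaller neighbourhood of this kind, centred at another point, the blocks are subdivided. Since the union of disjoint subschemes is a local homeomorphism of Hilbert schemes, the two topologies agree. Thus $X^{[n]}$ is a topological space.

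\begin{proposition}\label{exist}
For $\delta$ small enough, $\pi:X^{[n]}\to S^nX$ is a Hilbert resolution.
\end{proposition}

\begin{proof}
Fix a finite open cover of $X$, with a choice of sign for $J$ and a unitary trivialization $A(p):T_pX\to\C^2$ with bounded covariant derivative on each open set.

We keep the notation above, and put $p_a=\gamma_a(x^0)$. Let $A_a$ be one of these trivializations defined at $p_a$. For $p$ near $p_a$, define a complex affine isomorphism $g_{a,p}:T_pX\to\C^2$ by
\[
g_{a,p}(v)=t_a+A_a(p_a)\exp_{p_a}^{-1}(p)+A_a(p)\,v,
\]
where $t_a\in\C^2$ is a constant. Put $\psi_a(p,z)=g_{a,p}(\exp_p^{-1}z)$. The covariant derivative of $p\mapsto\exp_p^{-1}z$ is $-\mathrm{id}+O(\dist(p,z))$. Hence, at $p=p_a$,
\[
\partial_p\psi_a=O(\dist(p_a,z)),\qquad \partial_z\psi_a=\text{an isometry}+O(\dist(p_a,z)),
\]
with constants depending only on the metric and the trivializations.

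Define $\Phi$ from a neighbourhood of $x^0$ to $(\C^2)^n$ by
\[
\Phi_i(x)=\psi_a(\gamma_a(x),x_i),\qquad i\in I_a.
\]
This map is $H$-equivariant, and $d\Phi_i=\partial_p\psi_a\circ d\gamma_a+\partial_z\psi_a\circ dx_i$. By Lemma \ref{centres} (ii) and (iii), $d\Phi(x^0)$ differs from an isometry by $O(\delta)$, uniformly in $x^0$. For small $\delta$ it is therefore invertible, whatever $x^0$ is.

Choose the $t_a$ so that the stabilizer of $\Phi(x^0)$ is exactly $H$. After shrinking $O$, the map $\Phi$ induces a homeomorphism $h$ from $U$ onto an open subset of $S^n\C^2$. In the description \eqref{local}, the map
\[
(q(x),\xi_1,\dots,\xi_\ell)\longmapsto\bigsqcup_a g_{a,\gamma_a(x)}(\xi_a)
\]
is a homeomorphism from $\pi^{-1}(U)$ to $\rho^{-1}(h(U))$ which covers $h$.
\end{proof}

\subsection{Betti numbers}

For a partition $\lambda=(1^{a_1}2^{a_2}\cdots)$ of $n$ with $\ell$ parts, let $S_\lambda\subset S^nX$ be the stratum of configurations with multiplicities $\lambda$. It has real dimension $4\ell$. We use perverse sheaves for this stratification and the middle perversity \cite[\S2.1]{BBD}.

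\begin{proof}[Proof of Theorem \ref{betti}]
By \cite{GS}, $R\rho_*\Q[2n]$ is the direct sum of the intersection complexes of the closures of the strata of $S^n\C^2$. The charts of Proposition \ref{exist} preserve the strata. Hence $R\pi_*\Q[2n]$ is perverse, and locally has such a decomposition. On any open set there is no non-zero morphism between summands attached to different strata, so the local projectors agree on overlaps. They glue, because morphisms of perverse sheaves form a sheaf. Consequently
\[
R\pi_*\Q[2n]\simeq\bigoplus_\lambda IC(\overline{S_\lambda},L_\lambda),\qquad L_\lambda=\bigl(R^{2(n-\ell)}\pi_*\Q\bigr)\big|_{S_\lambda}.
\]

The fibres of $\pi$ are products of punctual Hilbert schemes. The one of length $k$ is irreducible of complex dimension $k-1$ \cite{Br}. On its top cohomology, $U(2)$ acts trivially and conjugation acts by $(-1)^{k-1}$. Permuting the factors introduces no sign. Thus $L_\lambda$ is the tensor product of one copy of $\Q_w^{\otimes(k-1)}$ for each point of multiplicity $k$.

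This product extends to a local system $\overline L_\lambda$ on the rational homology manifold $Z_\lambda=\prod_kS^{a_k}X$. The natural map $Z_\lambda\to\overline{S_\lambda}$ is finite and is a homeomorphism over $S_\lambda$, so $IC(\overline{S_\lambda},L_\lambda)$ is the direct image of $\overline L_\lambda[2\ell]$. Taking cohomology, we get
\[
H^*\bigl(X^{[n]},\Q\bigr)\simeq\bigoplus_\lambda\bigotimes_k\mathrm{Sym}^{a_k}\Bigl(H^*\bigl(X,\Q_w^{\otimes(k-1)}\bigr)[2-2k]\Bigr),
\]
with symmetric powers taken in the graded sense. This is the required formula.
\end{proof}

\section{The obstruction}\label{obstr}

Let now $X$ be a closed connected topological four-manifold, and $\pi:Y\to S^nX$ a Hilbert resolution with $n\ge2$. Let $\tau_X$ be the tangent microbundle of $X$. Theorem \ref{top} will be deduced from the following result.

\begin{theorem}\label{bundle}
There is a vector bundle $V$ of rank $4$ on $X$, with a twisted complex structure, such that
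\begin{enumerate}
\item[(i)] $V$ is stably isomorphic to $\tau_X$ as a microbundle, so that $X$ is orientable;
\item[(ii)] $\int_Xe(V)=\chi(X)$ for a suitable orientation of $X$.
\end{enumerate}
\end{theorem}

The bundle $V$ is obtained from a normal bundle of the submanifold
\[
F=\{x\in X^n:x_1=x_2\}\simeq X\times X^{n-2}.
\]
Put $F^\circ=F\cap q^{-1}(\Sigma)$. This is the space of ordered configurations of $n-1$ distinct points of $X$. It is connected, and it is a finite covering of $\Sigma$. The resolution provides a normal bundle along $F^\circ$, and one model chart extends it far enough to reach a copy of $X$ in $F$.

By a \emph{normal bundle} of a submanifold we mean an open neighbourhood with the structure of a bundle of Euclidean spaces, whose zero section is the submanifold. We will use the following theorem.

\begin{theorem}[\cite{KS}]\label{ks}
Let $M$ be a closed subset and a locally flat submanifold of codimension $2$ of a manifold without boundary, with $\dim M\ne2$. Then $M$ has a normal bundle. If a normal bundle is given over a neighbourhood of a closed subset of $M$, the global one can be chosen to agree with it near that subset.
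\end{theorem}

\subsection{A chart at the small diagonal}

Choose an open set $D\simeq\R^4$ of $X$ so small that there is a model chart $h:S^nD\to S^n\C^2$.

\begin{lemma}\label{liftchart}
The chart $h$ lifts to an open embedding $\ti h:D^n\to(\C^2)^n$ such that $\ti h^{-1}\{z_1=z_2\}=F\cap D^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{strata}, we can apply Lemma \ref{lift} of the appendix to $h\circ q$, with $Z$ the union of the diagonals of $D^n$. We get a continuous lift $\ti h$, and a homomorphism $\varphi:\sg_n\to\sg_n$ such that $\ti h(gx)=\varphi(g)\ti h(x)$. The restriction of $\varphi$ to $\Stab(x)$ is the map induced by $h$ on the local fundamental groups of Lemma \ref{strata}. It is therefore an isomorphism onto $\Stab(\ti h(x))$. Taking $x$ on the small diagonal, we see that $\varphi$ is bijective.

Suppose that $\ti h(x)=\ti h(x')$. Then $x'=gx$, and $\varphi(g)$ fixes $\ti h(x)$. Hence $g\in\Stab(x)$ and $x'=x$. So $\ti h$ is injective, and it is an open embedding by invariance of domain.

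For $x\in F^\circ\cap D^n$, the group $\Stab(\ti h(x))$ has order $2$. Its generator $\varphi((12))$ is then a transposition. After composing $\ti h$ with a permutation, we have $\varphi((12))=(12)$. As $\ti h$ is injective, $x$ is fixed by $(12)$ if and only if $\ti h(x)$ is.
\end{proof}

Choose a closed round ball $B\subset D$ and distinct points $y_3,\dots,y_n$ in its interior. Define
\[
f:X\longrightarrow F,\qquad f(p)=(p,p,y_3,\dots,y_n).
\]
Then $f(B)\subset D^n$ and $f(X\setminus\inte B)\subset F^\circ$.

In the coordinates \eqref{uv}, the embedding
\[
(u,v)\longmapsto\bigl(u,\ \varepsilon v/\sqrt{1+|v|^2}\,\bigr)
\]
is a trivialized normal bundle of $\{z_1=z_2\}$. For small $\varepsilon$, we transport it by $\ti h^{-1}$ to a trivialized normal bundle $N^{\mathrm{st}}$ of $F$ over a neighbourhood of the compact set $f(B)$.

The map $N^{\mathrm{st}}/\pm1\to S^nX$ is a local homeomorphism along the compact set $f(\partial B)$, and is injective on it. After decreasing $\varepsilon$, it is an open embedding into $R\cup\Sigma$ over some neighbourhood $O$ of $f(\partial B)$ in $F^\circ$. Since $h$ is a model chart, the preimage in $Y$ of its image is identified with $O\times W$. The projection $O\times W\to O\times\CP^1$ is a normal bundle of $E$ over $\pi^{-1}(q(O))$.

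We have $\dim E=4n-2\ge6$. By Corollary \ref{exc} and Theorem \ref{ks}, $E$ has a normal bundle $\nu$ in $\pi^{-1}(R\cup\Sigma)$ which agrees with this one near $\pi^{-1}(qf(\partial B))$. As $\pi$ is proper, we may shrink $O$ and assume that they agree over all of $\pi^{-1}(q(O))$.

\subsection{The normal bundle along the open stratum}

Let $\GG$ be the group of homeomorphisms of $W$ which preserve the zero section and permute the fibres of $W\to\CP^1$. It acts on $\C^2/\pm1$. Let $\ti\GG$ be the double cover of $\GG$ formed by the lifts of its elements to homeomorphisms of $\C^2$. It contains $G$, and the inclusion $G\subset\ti\GG$ is a weak homotopy equivalence by Proposition \ref{group} of the appendix.

\begin{lemma}\label{Wbundle}
The composition $\nu\to E\to\Sigma$ is a bundle with fibre $W$ and structure group $\GG$.
\end{lemma}

\begin{proof}
Over a small open ball $A\subset\Sigma$ we have $E|_A\simeq A\times S^2$. By homotopy invariance, $\nu$ is there the product of $A$ with a plane bundle over $S^2$. Since $\Homeo(\R^2,0)\simeq O(2)$ \cite{Kn}, such a bundle is determined by the absolute value of its Euler number. This number is locally constant on the connected space $\Sigma$, and equals $2$ on $q(O)$. We obtain charts $A\times W\to\nu$, whose transition functions take their values in $\GG$.
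\end{proof}

\begin{lemma}\label{Ncirc}
The manifold $F^\circ$ has a normal bundle $N^\circ$ in $X^n$, with fibre $\C^2$ and structure group $\ti\GG$, which coincides with the trivial bundle $N^{\mathrm{st}}$ over $O$.
\end{lemma}

\begin{proof}
The image of a chart $A\times W\to\nu$ is open and is a union of fibres of the proper map $\pi$. The chart therefore descends to an open embedding $A\times(\C^2/\pm1)\to S^nX$. By Lemma \ref{lift} with $Z=A\times\{0\}$, this embedding lifts to a map
\[
\iota:A\times\C^2\longrightarrow X^n.
\]
Composing with a permutation, we can arrange that $\iota(A\times\{0\})$ is any given sheet $\ti A$ of $F^\circ$ over $A$.

There is a permutation $g$ such that $\iota(a,-v)=g\,\iota(a,v)$, and it fixes $\ti A$ pointwise. If $g$ were trivial, $\iota$ would give a continuous section of $q$ near a point of $\Sigma$, contradicting Lemma \ref{strata}. So $g=(12)$. Since $\sg_n$ acts freely on $q^{-1}(R)$, it follows that $\iota$ is injective, hence an open embedding. For the same reason, the lifts attached to distinct sheets have disjoint images.

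The lift attached to $\ti A$ is unique up to the sign of $v$. The maps $\iota$ thus form an atlas for a normal bundle $N^\circ$ of $F^\circ$, whose transition functions lift those of $\nu$ and take their values in $\ti\GG$. Over $O$ we recover $N^{\mathrm{st}}$ with its trivialization, by the choice of $\nu$.
\end{proof}

\subsection{Comparison with the tangent microbundle}

\begin{proof}[Proof of Theorem \ref{bundle}]
Let $O'$ be a small open neighbourhood of $(y_3,\dots,y_n)$ in $X^{n-2}$, and regard $X\times O'$ as an open subset of $F$. The bundle $N^\circ$ is defined over $(X\setminus\inte B)\times O'$, the bundle $N^{\mathrm{st}}$ is defined over $B\times O'$, and they coincide near $\partial B\times O'$. They glue to a bundle $N$ over $X\times O'$ with structure group $\ti\GG$.

The natural map $N\to X^n$ is a local homeomorphism, and is injective on the compact set $f(X)$. After shrinking $O'$, it is an embedding near the zero section. So $N$ is a normal microbundle of $X\times O'$ in $X^n$.

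The space $X$ has the homotopy type of a finite complex. By Proposition \ref{group}, the structure group of $f^*N$ reduces to $G$. Let $V$ be the resulting vector bundle with its twisted complex structure.

Over $X\times O'$ we have $\tau_{X^n}\simeq\tau_F\oplus N$ \cite[\S5]{Mi}. Pulling back by $f$, we get
\[
\tau_X\oplus\tau_X\oplus\underline\R^{4n-8}\simeq\tau_X\oplus\underline\R^{4n-8}\oplus V.
\]
Stable classes of microbundles on $X$ form a group \cite[\S4]{Mi}, which gives (i).

An orientation of $X$ orients $X^n$ and $F\simeq X^{n-1}$, hence $N$. Reversing it reverses the orientation of $N$. We choose the one for which $f^*N$ gets the orientation of $V$. The Euler class of $N$ is the restriction of the class dual to $F$ in $X^n$, which is the pull-back of the class dual to the diagonal $\Delta$ of $X\times X$. Hence $\int_Xe(V)=\Delta\cdot\Delta=\chi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
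The class $\ks(X)$ is the obstruction to $\tau_X$ being stably piecewise linear. By Theorem \ref{bundle} (i), it vanishes. The same stable isomorphism shows that $w_2(V)=w_2(X)$, and that $p_1(V)$ maps to the rational Pontryagin class of $X$. The signature formula holds for topological manifolds \cite{Ka}. With the orientation of Theorem \ref{bundle} (ii), we thus have
\[
\int_X\bigl(p_1(V)+2e(V)\bigr)=3\sigma(X)+2\chi(X).
\]
Proposition \ref{wu} applied to $V$ gives condition (iv).
\end{proof}

\begin{remark}
(i) We have only used the part of $Y$ lying over $R\cup\Sigma$. Theorem \ref{top} therefore remains true if the local model $\rho$ is replaced by any other resolution of $S^n\C^2$ which coincides with $\rho$ over $R\cup\Sigma$.

(ii) A structure on the normal bundle of $F^\circ$ does not descend to $X$ by itself, which is why the chart at the small diagonal is needed. For $X=\CP^2$ and $n=3$, a point $(p,p,y)$ of $F^\circ$ determines a complex line in $T_pX$. Reversing $J$ on this line gives a complex structure inducing the opposite orientation. However, condition (iv) fails for this orientation of $\CP^2$.
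\end{remark}

\section{The classification}

We now assemble the results of Sections \ref{constr} and \ref{obstr}, and give examples.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iv) is contained in Theorem \ref{top}. Proposition \ref{wu} with $V=TX$ gives (iv)$\Rightarrow$(iii), and Proposition \ref{exist} gives (iii)$\Rightarrow$(ii).
\end{proof}

\subsection{Simply connected manifolds}

\begin{corollary}
Let $X$ be a closed simply connected smooth four-manifold and $n\ge2$. Then $S^nX$ has a Hilbert resolution if and only if $b^+(X)$ or $b^-(X)$ is odd.
\end{corollary}

\begin{proof}
Fix an orientation. Since $w=0$, condition (iv) asks for a characteristic vector $c$ with $c^2=\sigma+4(1+b^+)$. Characteristic vectors satisfy $c^2\equiv\sigma$ modulo $8$, so $b^+$ must be odd.

Conversely, suppose that $b^+$ is odd. If the intersection form is indefinite and odd, it is diagonal, and the identity $(2k+1)^2-(2k-1)^2=8k$ provides characteristic vectors of any square in $\sigma+8\Z$. If it is indefinite and even, then $8$ divides $\sigma$, and we use the vectors $(2,2k)$ of a hyperbolic summand. If it is definite, it is diagonal by \cite{Do}, and we take $(1+b^+)/2$ coordinates equal to $3$ and the others equal to $1$.

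Reversing the orientation exchanges $b^+$ and $b^-$.
\end{proof}

\begin{corollary}
There is a topological four-manifold $X$, homotopy equivalent to $\CP^2$, such that $S^nX$ has no Hilbert resolution for any $n\ge2$.
\end{corollary}

\begin{proof}
Freedman \cite{Fr} constructed a manifold homotopy equivalent to $\CP^2$ with $\ks\ne0$. We apply Theorem \ref{top}.
\end{proof}

\subsection{Examples which are not almost-complex}

For $d\equiv2$ modulo $4$, let $S_d\subset\CP^3$ be the surface $z_0^d+z_1^d+z_2^d+z_3^d=0$. Complex conjugation acts freely on it. Let $X_d$ be the quotient.

\begin{corollary}
All symmetric products of $X_d$ have Hilbert resolutions, but $X_d$ is not almost-complex for either orientation.
\end{corollary}

\begin{proof}
The complex structure of $S_d$ descends to $X_d$ up to sign, so Theorem \ref{main} applies. The number $\chi(\mathcal O_{S_d})=1+\binom{d-1}3$ is odd, so
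\[
\chi(X_d)+\sigma(X_d)=2\chi(\mathcal O_{S_d})\equiv2\pmod4.
\]
As $2\sigma(X_d)=d(4-d^2)/3$ is divisible by $4$, the same congruence holds for the opposite orientation. For an almost-complex four-manifold, $\chi+\sigma$ is divisible by $4$.
\end{proof}

The manifold $X_2$ is the Grassmannian of planes in $\R^4$. It is a rational homology sphere, and $H^*(X_2,\Q_w)$ is $\Q^2$ in degree $2$. Unlike $S^4$, it has Hilbert schemes. By Theorem \ref{betti}, the Poincar\'e polynomial of $X_2^{[2]}$ is $1+3t^4+t^8$.

\section{Appendix}

We prove here the two general facts used in Section \ref{obstr}.

\subsection{Lifting maps to the ordered product}

\begin{lemma}\label{lift}
Let $X$ be a four-manifold, $M$ a manifold and $Z\subset M$ a closed subset. Suppose that $M\setminus Z$ is dense and simply connected, and that every point of $M$ has a basis of neighbourhoods $O$ with $O\setminus Z$ connected. Let $g:M\to S^nX$ be a continuous map with $g(M\setminus Z)\subset R$. Then $g$ has a continuous lift $M\to X^n$, and two lifts differ by a permutation.
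\end{lemma}

\begin{proof}
Over $R$, the map $q$ is a Galois covering with group $\sg_n$. This gives the statement on $M\setminus Z$. Let $m\in Z$, and take disjoint, arbitrarily small neighbourhoods of the points of $q^{-1}(g(m))$. Since $q$ is closed, their union contains $q^{-1}(g(O))$ for a small neighbourhood $O$ of $m$. If $O\setminus Z$ is connected, the lift sends it into a single one of them. So the lift has a limit at $m$, and these limits define its unique continuous extension to $M$.
\end{proof}

\subsection{The homotopy type of the structure group}

The group $\GG$ carries the compact-open topology, and $\ti\GG$ that of a double cover.

\begin{proposition}\label{group}
The inclusion $G\subset\ti\GG$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
It suffices to prove this for $G/\pm1\subset\GG$. We use Kneser's theorems \cite{Kn}: the inclusions $O(3)\subset\Homeo(S^2)$ and $O(2)\subset\Homeo(\R^2,0)$ are homotopy equivalences.

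Restriction to the zero section gives a commutative diagram
\[
\begin{array}{ccccc}
U(1)/\pm1&\longrightarrow&G/\pm1&\longrightarrow&O(3)\\
\downarrow&&\downarrow&&\downarrow\\
\GG_0&\longrightarrow&\GG&\longrightarrow&\Homeo(S^2),
\end{array}
\]
where $\GG_0$ is the group of automorphisms of the topological plane bundle $W$ over the identity of $S^2$. The first row is an extension of Lie groups, since conjugation acts on $\CP^1$ as a reflection. The second row is a Serre fibration, by the covering homotopy theorem for bundles. The right vertical map is a homotopy equivalence.

The group $\GG_0$ is the space of sections of a bundle over $S^2$ with fibre $\Homeo(\R^2,0)$. It is therefore weakly equivalent to its subgroup of orthogonal automorphisms of $W$. These preserve the orientation of the fibres, because the Euler class of $W$ is not zero. So they form the group $\mathrm{Map}(S^2,SO(2))$, which retracts by deformation onto the constant maps. A scalar $\zeta\in U(1)$ acts on the fibres of $W$ by $\zeta^2$, so $U(1)/\pm1$ is exactly the group of constant maps.

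The left vertical map is thus a weak equivalence. We conclude by comparing the long exact sequences of homotopy groups.
\end{proof}

\end{document}
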